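# Unipotent elements in a coset of a Borel subgroup

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a connected reductive group over $\mathbf C$. Let $B,B^-$ be opposed Borel subgroups, with unipotent radicals $U,U^-$. For $g\in G$ let $\mathcal U_g$ be the variety of unipotent elements in $gB$ and let $\mathcal V_g=UU^-\cap gB$. By an identity of Kawanaka [K75] (see also [L21]), the analogous varieties over a finite field have the same number of points. Trinh [T22, Conjecture 1] conjectured that
$$\Phi_g:\mathcal V_g\to\mathcal U_g,\qquad xx'\mapsto xx'x^{-1}\quad(x\in U,\ x'\in U^-)$$
is always a homotopy equivalence.

The conjecture was proposed as a geometric form of Serre duality for Khovanov–Rozansky homology [GHMN]. It is verified in [T22] for $SL_2$, for $SL_3$ and for a further coset in $Sp_4$. It is also shown there that, in type $A$, the two varieties have the same weight graded equivariant cohomology with compact support. Serre duality has since been extended to other types [HL25], [S26], but these results do not determine homotopy types.

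We show that the conjecture is false, and that it remains false if $\Phi_g$ is replaced by any other map.

**Theorem 0.2.** *There exist $n$ and a permutation matrix $w\in GL_n$ such that*
$$\dim H_*(\mathcal U_w,\mathbf F_2)>\dim H_*(\mathcal V_w,\mathbf F_2).$$
*In particular, $\mathcal U_w$ and $\mathcal V_w$ are not homotopy equivalent.*

By the reductions in [T22, §2], the conjecture therefore fails for every $G$ with a Levi subgroup of type $A_{n-1}$, hence for every simple $G$ of sufficiently large rank. In type $A$ it becomes true when $\mathcal U_g$ is replaced by a suitable neighbourhood.

**Theorem 0.3.** *Let $G=GL_n$. Let $\mathcal U_g^+$ be the set of matrices in $gB$ all of whose eigenvalues have positive real part. Then $\Phi_g:\mathcal V_g\to\mathcal U_g^+$ is a homotopy equivalence.*

**0.4.** Theorem 0.3 is proved in §1. Theorem 0.2 is proved by contradiction. If it were false, $\mathcal U_w$ would always have the homology of its neighbourhood $\mathcal U_w^+$. In §2 we transfer this property to spaces of matrix polynomials, by a variant of the classical linearization [GLR]. In §3 we apply Smith theory repeatedly and arrive at a one parameter family of spaces of $3\times3$ matrix polynomials. The property then forces two Euler characteristics attached to this family to be equal. In §4 and §5 we find that they are $10$ and $11$.

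Only finitely many permutations enter the argument, but it does not say which of them is a counterexample. We make no claim about rational homology.

**0.5.** Unless otherwise specified, homology has coefficients in $\mathbf F_2$. In $GL_m$, $B$ denotes the upper triangular group. All Borel and parabolic subgroups are assumed to contain the diagonal torus, so that Borel subgroups correspond to total orders on the set of indices. By a minimal parabolic subgroup we mean one of semisimple rank $1$. We set $u_{ji}(c)=1+cE_{ji}$. We write $\mathcal P_d$ for the space of polynomials in $t$ of degree $\le d$ and $\chi$ for the Euler characteristic. We often use that a variety with a torus action has the same $\chi$ as its fixed point set.

## 1. Preliminaries

**1.1.** A *marked variety* is a complex variety $Y$ together with a morphism $y\mapsto f_y$ to the polynomials in $t$ of some fixed degree with nonzero constant term. Only the roots of $f_y$ will matter.

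Fix $\kappa\in\{1,2\}$. Let $Y^+$ be the open set where all roots satisfy $\operatorname{Re}(t^\kappa)>0$. Let $Y^0$ be the closed set where all roots satisfy $t^\kappa=1$. We say that $Y$ is *$\kappa$-good* if $H_*(Y^+,Y^0)=0$. For either value of $\kappa$ we have:

(a) Let $Y'\to Y$ be a principal bundle under a connected group, or the projection from a product with a nonempty variety. Mark $Y'$ by pullback. Then $Y'$ is good if and only if $Y$ is good.

(b) If $Y\times Z$, marked by $f_yf_z$, is good and $Z^0\ne\emptyset$, then $Y$ is good.

(c) If $Y$ is good and a finite $2$-group acts on $Y$ preserving the marking, then the fixed point set is good.

For (a) one considers the lowest nonzero relative homology group in the Serre spectral sequence. In (b), the pair $(Y^+,Y^0)$ is a retract of the pair attached to $Y\times Z$. Statement (c) follows by induction from Smith's inequality [B72, III.7]: for an involution $\iota$ of a finite dimensional triangulable pair $(X,A)$ we have $\dim H_*(X^\iota,A^\iota)\le\dim H_*(X,A)$.

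**1.2.** We prove Theorem 0.3. Let $Z$ be the set of pairs $(g',h)$ where $g'\in g\operatorname{Lie}B$, $h$ is a positive definite hermitian matrix, and $hg'+g'^*h$ is positive definite. This is an open subset of a product of two real vector spaces, and both projections have convex fibres. Using a partition of unity we see that each projection is a homotopy equivalence onto its image. By Lyapunov's theorem [HJ, 2.2.1], the image of $(g',h)\mapsto g'$ is $\mathcal U_g^+$.

We show that the image of $(g',h)\mapsto h$ consists of the $h$ such that $hg\in U^-B$. If $hg'$ has positive definite hermitian part, its leading principal minors are nonzero, so that $hg\in U^-B$. Conversely, if $hgb=u\in U^-$ with $b\in B$, then $g'=gbu^*$ satisfies $hg'=uu^*$.

We can write uniquely $h=(x^*)^{-1}ax^{-1}$ with $x\in U$ and $a$ positive diagonal. Then $hg\in U^-B$ if and only if $xx'\in gB$ for some $x'\in U^-$, which is then unique. So the image is $\mathcal V_g\times\mathbf R_{>0}^n$, and we obtain a homotopy equivalence $Z\to\mathcal V_g$.

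If $a_1\gg\dots\gg a_n$, then $ax'+x'^*a$ is positive definite. Choosing such an $a$ continuously, we get a section $xx'\mapsto(xx'x^{-1},h)$ of $Z\to\mathcal V_g$. Its first component is $\Phi_g$. The theorem follows.

**1.3.** We mark $wB$ by the characteristic polynomial. By 0.3, the composition $H_*(\mathcal V_w)\to H_*(\mathcal U_w)\to H_*(\mathcal U_w^+)$ is an isomorphism. Hence the inequality in 0.2 holds as soon as $wB$ is not $1$-good. In §2–§4 we make the following assumption, which will lead to a contradiction.

$(*)$ *For any $n$ and any permutation matrix $w\in GL_n$, the variety $wB$ is $1$-good.*

## 2. Matrix polynomials

**2.1.** Let $S$ be an affine space of parameters. A *word* in $GL_m$ is an expression $Q_0g_1Q_1\cdots g_lQ_l$, where the $Q_j$ are closed connected subgroups and the *letters* $g_j$ are morphisms $S\to GL_m$. Letters equal to $1$ are not written. A *factorization* of a matrix according to this word, at $y\in S$, is an expression of it as $q_0g_1(y)q_1\cdots g_l(y)q_l$ with $q_j\in Q_j$.

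A *datum* $\Sigma$ of size $m$ consists of $a,b\in\mathbf Z^m$ and two words, called the word at $0$ and the word at $\infty$. Let $K$ be a large integer. We consider $m\times m$ matrices $P$ over $\mathbf C[t]$ with
$$\deg P_{ij}\le K+b_i-a_j.$$
Let $P(\infty)$ be the matrix of coefficients of the powers $t^{K+b_i-a_j}$. Let $Y_K(\Sigma)$ be the variety whose points consist of $y\in S$, such a matrix $P$, and factorizations of $P(0)$ and $P(\infty)$ at $y$ according to the two words. It is marked by $\det P$.

To a finite *family* of data with the same $S$ we attach the fibre product over $S$ of their varieties, marked by the product of the determinants. A datum or a family is *$\kappa$-good* if its variety is $\kappa$-good for all sufficiently large $K$.

**2.2.** By 1.1(a), the following changes in a word, and their mirror images, do not affect goodness.

(a) Assume that multiplication $Q'\times Q''\to Q_j$ is an isomorphism of varieties and that $g_j(y)Q'g_j(y)^{-1}\subset Q_{j-1}$ for all $y$. Then $Q_j$ may be replaced by $Q''$. In particular, a subgroup of $Q_j$ may be inserted next to $Q_j$.

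(b) The letter $g_j$ may be multiplied on the left by a morphism $S\to Q_{j-1}$.

A datum is *constant* if $S$ is a point, all its groups are Borel subgroups and all its letters are permutation matrices.

**2.3.** Fix integers $d_1\ge\dots\ge d_m\ge0$ and $m\times m$ permutation matrices $\pi_1,\dots,\pi_k,\pi'_1,\dots,\pi'_l$. Let $I$ be the totally ordered set formed by the successive blocks
$$C_{-d_1},\dots,C_0,\dots,C_k,\ D_1,\dots,D_l.$$
Here $C_\nu=\{(\nu,\alpha);\ 1\le\alpha\le m,\ d_\alpha+\nu\ge0\}$, ordered by $\alpha$, and each $D_\nu$ is a copy of $\{1,\dots,m\}$. We also set $D_0=\{(-d_\alpha,\alpha);\ 1\le\alpha\le m\}$.

We define a bijection $\sigma:I-D_l\to I-C_k$ as follows:

- it sends $(\nu,\alpha)$ to $(\nu-1,\alpha)$ if $-d_\alpha<\nu\le0$;
- for $1\le\nu\le k$ it sends $C_\nu$ to $C_{\nu-1}$ by $\pi_\nu$;
- for $1\le\nu\le l$ it sends $D_{\nu-1}$ to $D_\nu$ by $\pi_\nu'^{-1}$.

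We view $\sigma$ as an $I\times I$ matrix, with $1$ in the positions $(\sigma(\xi),\xi)$.

Let $\beta$ be an invertible upper triangular $I\times I$ matrix. For $\xi\notin D_l$, the last nonzero entry in column $\xi$ of $t\sigma-\beta$ is either $-\beta_{\xi\xi}$ or $t$. These entries occupy each row outside $D_0$ exactly once. Hence the submatrix with rows $I-D_0$ and columns $I-D_l$ is invertible over $\mathbf C[t,t^{-1}]$. So there is a unique $m\times I$ matrix $e$ over $\mathbf C[t,t^{-1}]$ such that $e_{D_0}=1$ and $e(t\sigma-\beta)$ vanishes outside the columns $D_l$. Its columns are computed recursively from
$$te_{\sigma(\xi)}=\sum_{\xi'\le\xi}\beta_{\xi'\xi}e_{\xi'}.$$
By induction along $I$ we obtain:

(a) The columns of $e$ form a $\mathbf C$-basis of the space of vectors whose $\alpha$-th component lies in $t^{-l}\mathcal P_{d_\alpha+k+l}$ for all $\alpha$.

(b) The matrix of coefficients of the powers $t^{d_\alpha+k}$ in $e_{C_k}$, and the coefficient of $t^{-l}$ in $(e\beta)_{D_l}$, are respectively
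$$\theta\pi_1\beta_{C_1}^{-1}\cdots\pi_k\beta_{C_k}^{-1},\qquad\theta'\pi'_1\beta_{D_1}\cdots\pi'_l\beta_{D_l}.$$
Here $\beta_{C_\nu},\beta_{D_\nu}$ are diagonal blocks of $\beta$, and $\theta,\theta'\in B$ depend only on the part of $\beta$ indexed by $\bigcup_{\nu\le0}C_\nu$.

To see that $\theta'\in B$, note that the columns of $e$ preceding $(-d_\alpha,\alpha)$ vanish in the components $\alpha,\dots,m$.

**Proposition 2.4.** *Any constant datum is $1$-good.*

We first arrange that both words begin and end with $B$. Renumber the rows so that $b_1\ge\dots\ge b_m$, and so that rows with equal $b_i$ are in the order given by the first group $B_0$ of the word at $\infty$. Then $B=U'(B\cap B_0)$, where $U'$ is generated by the root subgroups of $B$ not in $B_0$. These occupy positions with $b_i>b_j$.

For $u\in U'$, left multiplication by $t^but^{-b}$ preserves the degree bounds, fixes $P(0)$ and multiplies $P(\infty)$ by $u$. Hence placing $B$ in front of the word at $\infty$ only multiplies $Y_K$ by a direct factor. We can then do the same at $0$, using left multiplication by constant matrices in $B$; this multiplies $P(\infty)$ by an element of $B$. The columns are treated in the same way.

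We may thus assume that $a,b$ are decreasing and that the words at $\infty$ and at $0$ are
$$B\pi_2B\cdots\pi_kB,\qquad B\pi'_2B\cdots\pi'_lB.$$
Set $\pi_1=\pi_1'=1$. For large $K$ we can write $K+b_i-a_j=d_i+d'_j+k+l+2$ with $d_1\ge\dots\ge d_m\ge0$ and $0\le d_1'\le\dots\le d_m'$.

Let $I,\sigma,\beta,e$ be as in 2.3. We apply 2.3 a second time, to $d'_m\ge\dots\ge d'_1$ with $k=l=0$; we then transpose all matrices and reverse the order of all indices. This gives $I',\sigma'$, an upper triangular $\beta'$, and an $I'\times m$ matrix $f$. The zero rows of $\sigma'$ are indexed by $D_0'$ and its zero columns by $C_0'$. We have $f_{D_0'}=1$, and $(t\sigma'-\beta')f$ vanishes outside the rows $D_0'$.

Complete $\sigma\oplus\sigma'$ to a permutation matrix $w^{-1}$ by inserting identity matrices in the positions $D_0'\times D_l$ and $C_k\times C_0'$. Consider
$$tw^{-1}-\begin{pmatrix}\beta&Z\\0&\beta'\end{pmatrix}.$$
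Replace the rows $D_0$ by $e$ times the rows $I$, and the columns $D_0'$ by the columns $I'$ times $f$. We see that, up to a unit of $\mathbf C[t,t^{-1}]$, the determinant is that of
$$\begin{pmatrix}-(e\beta)_{D_l}&te_{C_k}f_{C_0'}-eZf\\ t&-(\beta'f)_{D_0'}\end{pmatrix},$$
hence that of
$$P=t^{l+1}\bigl(te_{C_k}f_{C_0'}-eZf-t^{-1}(e\beta)_{D_l}(\beta'f)_{D_0'}\bigr).$$

This $P$ satisfies the required degree bounds. By 2.3(a), the linear map $Z\mapsto t^{l+1}eZf$ is onto the space of matrices with these bounds which vanish at $0$ and at $\infty$. After the changes of bases given by $e,f$, this map does not depend on $\beta,\beta'$. By 2.3(b), the blocks $\beta_{C_\nu},\beta_{D_\nu}$ with $\nu\ge1$ give factorizations of $P(\infty),P(0)$ according to the two words; the sign and the factors $\theta$ are absorbed into the first and last blocks. Thus, as a marked variety, $wB$ is the product of $Y_K$ with a nonempty variety. It remains to use $(*)$.

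**Proposition 2.5.** *Any constant datum $\Sigma$ is $2$-good.*

Let $V=\mathbf C[t]^m$. For large $j$ let $A_j,A_j'\subset V$ be defined by $\deg v_i\le a_i+j$ and by $\deg v_i\le K+b_i+j$. Consider the $\mathbf C[t^2]$-linear maps $\tilde P:V\to V$ which preserve $tV$ and carry $A_j$ into $A_j'$ for all large $j$. Such a map induces matrices on $t^jV/t^{j+1}V$ and from $A_j/A_{j-1}$ to $A'_j/A'_{j-1}$. They depend only on the parity of $j$.

Let $\tilde Y$ be the variety of such $\tilde P$ together with factorizations of these four matrices according to the corresponding words of $\Sigma$. We mark $\tilde Y$ by the determinant over $\mathbf C[t^2]$, viewed as a polynomial in the variable $t^2$.

In the words of $\Sigma$, replace each group $B_j$ by $\left(\begin{smallmatrix}B_j&0\\ *&B_j\end{smallmatrix}\right)$ and each letter $g_j$ by $g_j\oplus g_j$. After reordering the bases, we get a constant datum $\tilde\Sigma$ of size $2m$ in the variable $t^2$. It depends only on $\Sigma$ and on the parity of $K$. By 2.2(a), $Y_{\lfloor K/2\rfloor}(\tilde\Sigma)$ is the product of $\tilde Y$ with an affine space. So $\tilde Y$ is $1$-good for large $K$.

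The map $\tilde P\mapsto t^{-1}\tilde Pt$, together with the exchange of the two factorizations at each point, is an involution of $\tilde Y$. Its fixed points are the $\mathbf C[t]$-linear maps $P$, with equal factorizations; they form $Y_K(\Sigma)$. Their determinant over $\mathbf C[t^2]$ is $\det P(t)\det P(-t)$. The proposition follows from 1.1(c).

## 3. Words with parameters

**3.1.** From now on, good means $2$-good. Let $S$ have coordinates $y_1,\dots,y_p,z_1,\dots,z_p$. A word is *ordered* in the $y$'s if the following conditions hold.

- Its groups are Borel or minimal parabolic subgroups.
- Each letter other than $1$ occurs in the form $B_0u_{ji}(f)B_0$, where $j$ immediately follows $i$ in the order of the Borel subgroup $B_0$ and $f\ne1$ is a squarefree monomial in the $y$'s.
- The variables of any letter have smaller indices than those of any later letter.

An ordered word is *linear* if each $f$ is a single variable and all the $y$'s occur. A datum is ordered (resp. linear) if its word at $\infty$ is so in the $y$'s and its word at $0$ is so in the $z$'s.

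For $B_0,i,j$ as above we have $B_0=B_0^\flat B_0^\sharp=B_0^\sharp B_0^\flat$. Here $B_0^\flat=\{b\in B_0;\ b_{ij}=0,\ b_{ii}=b_{jj}\}$, and $B_0^\sharp$ consists of the elements of $B_0$ which differ from $1$ only in the positions $(i,j),(j,j)$. The group $B_0^\flat$ is normalized by $u_{ji}(c)$ for all $c$.

**Lemma 3.2.** *Any linear datum is good.*

The variable in $B_0u_{ji}(y)B_0$ occurs nowhere else. So we may discard it and replace this subword by $B_0B_1B_0$, where $B_1$ is obtained from $B_0$ by exchanging $i,j$. It is therefore enough to extend 2.5 to words which also contain minimal parabolic subgroups. We argue by induction on their number.

Let $Q\supset B_0$ be one of them, attached to $i,j$, and let $\pi\in Q$ be the transposition of $i,j$. Let $Y$ be our variety and let $q\in Q$ be the corresponding factor of a point of $Y$. Define $Y'\subset Y$ by $q_{ji}\ne0$. Define $E\subset Y\times\mathbf C$ by $q_{ii}\ne cq_{ji}$, where $c\in\mathbf C$. Thus a point of $E$ is a point of $Y$ together with a point of $Q/B_0$ other than $B_0,qB_0$.

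Replacing $Q$ by $B_0\pi B_0$ or by $B_0\pi B_0\pi B_0$ gives a principal bundle, under a connected group, over $Y'$ or over $E$. By induction, $Y'$ and $E$ are good. The complement of $E$ in $Y\times\mathbf C$ is the graph of $q_{ii}/q_{ji}$ over $Y'$. By excision,
$$H_*(Y^+\times\mathbf C,E^+)=H_{*-2}(Y'^+),$$
compatibly with the same identity for $Y^0$. By the five lemma, $Y$ is good.

**Lemma 3.3.** *Any family of $2^h$ linear data is good.*

We argue by induction on $h$, for all $p$ at once. For $h=0$ this is 3.2. Let $h>0$ and divide the family into pairs $\Sigma,\Sigma'$. For each pair we define a datum $\tilde\Sigma$ on the disjoint union of the two sets of indices, with the degrees inherited from $\Sigma,\Sigma'$. It has two consecutive variables $y^+,y^-$ for each old variable $y$, and similarly for the $z$'s.

The construction is the same at $0$ and at $\infty$. By inserting Borel subgroups we can align the two words so that their letters are in the same places, and so that in each place at least one of the two groups $Q_\nu,Q_\nu'$ is a Borel subgroup. We combine these two groups into $\left(\begin{smallmatrix}Q_\nu&*\\0&Q_\nu'\end{smallmatrix}\right)$.

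Consider a pair of subwords $B_0u_{ji}(y)B_0$ and $B_0'u_{j'i'}(y)B_0'$. Choose a total order extending those of $B_0,B_0'$ in which $i'<i<j<j'$ are consecutive, and let $B_1$ be its Borel subgroup. Let $B_2$ be obtained by rearranging these four indices as $i<i'<j'<j$. Let $Q\supset B_1$ be the parabolic subgroup with blocks $\{i,i'\},\{j,j'\}$. In place of the pair of letters we write
$$Q\,g(y^+,y^-)\,Q,\qquad g(y^+,y^-)=u_{ji}(y^+)u_{j'i'}(y^-).\tag{a}$$

We show that the family of the $\tilde\Sigma$ is good. Start with
$$QB_1u_{ji}(y^+)B_1B_2u_{j'i'}(y^-)B_2Q.$$
By 2.2(a) we can remove from the middle, in turn, $B_1^\flat$, $B_1^\sharp$, $B_2^\flat$ and $B_2^\sharp$. Here we use that $B_1^\sharp\subset B_2$, and that $B_2^\sharp$ lies in $B_1$ and commutes with $u_{ji}(y^+)$. This leads to (a). Moreover, by 1.1(a), $Q$ may be replaced by a product of two minimal parabolic subgroups. So our family is equivalent to a family of $2^{h-1}$ linear data, and it is good.

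Let $\zeta$ be the diagonal matrix equal to $1$ on the indices of $\Sigma$ and to $-1$ on those of $\Sigma'$. Let $\rho\in Q$ be given by $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ on $(i,i')$ and on $(j,j')$, and by the identity elsewhere. Put $\zeta'=\rho^{-1}\zeta\rho$. Then $\rho$ commutes with $g(y,y)$, and
$$\zeta'g(y^+,y^-)\zeta'=g(y^-,y^+).$$

We define an involution, simultaneously on all members of the family. It exchanges the two variables in each new pair and sends $P$ to $\zeta P\zeta$. It sends the two factors $q,q'$ belonging to a subword (a) to $\zeta q\zeta'$ and $\zeta'q'\zeta$. It conjugates all other factors by $\zeta$.

At a fixed point the two variables in each pair are equal, and $P$, $q\rho^{-1}$, $\rho q'$ and all other factors commute with $\zeta$. The centralizer of $\zeta$ in $Q$ is $B_0\times B_0'$. Hence, up to repetition of Borel subgroups, the fixed point set is the variety of the original family. The lemma follows from 1.1(c).

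**Lemma 3.4.** *Any family of $2^h$ ordered data is good.*

We reduce to 3.3 by splitting the monomials and then inserting the missing variables, one step at a time. In each step we add a new index $o$, with $a_o=b_o=0$, to one member of the family. We replace each of its groups $Q_\nu$ by $\left(\begin{smallmatrix}Q_\nu&*\\0&\mathbf C^*\end{smallmatrix}\right)$.

Consider a subword $B_0u_{ji}(f'f'')B_0$, where the variables of $f'$ precede those of $f''$. Let $B_1$ be obtained from $B_0$ by placing $o$ between $i$ and $j$. Let $Q,Q'\supset B_1$ be the minimal parabolic subgroups attached to $i,o$ and to $o,j$. In place of the letter we write
$$QB_1u_{jo}(f')B_1u_{oi}(f'')B_1Q'.$$
The middle $B_1$ can be removed by 2.2(a), since the group $B_1^\sharp$ attached to $o,j$ commutes with $u_{oi}(f'')$. We have
$$u_{jo}(f')u_{oi}(f'')=u_{oi}(f'')u_{ji}(f'f'')u_{jo}(f').$$
By 2.2(b), the new subword is therefore equivalent to $Qu_{ji}(f'f'')Q'$.

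If a variable $y$ is missing, we insert $QB_1u_{oi}(y)B_1$ in the appropriate place. Here $B_1$ is a Borel subgroup of the group in that place, its last two indices are $i<o$, and $Q\supset B_1$ is attached to $i,o$. This subword is equivalent to $Q$.

In both cases the new family is ordered, and we may assume by induction that it is good. In its simplified form, all letters of the enlarged member commute with the diagonal matrix equal to $-1$ at $o$ and to $1$ elsewhere. Take the fixed points of conjugation by this matrix. Up to repetition of Borel subgroups, they form the product of the variety of the old family with the variety of a constant datum of size $1$. We conclude by 1.1(c),(b).

**Proposition 3.5.** *Let $B'\subset GL_3$ be the Borel subgroup of the order $2<1<3$. Let $\Sigma$ be the datum with one parameter $s$, with $a=b=(1,0,0)$, and with words*
$$Bu_{21}(s^2)Bu_{32}(s^2)B\ \text{ at }\infty,\qquad B'u_{31}(s^3)B'\ \text{ at }0.$$
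*Then $\Sigma$ is good.*

Take $p=4$. Let $\Sigma_1$ be the ordered datum obtained from $\Sigma$ by replacing the three monomials by $y_1y_2,\ y_3y_4,\ z_1z_2z_3$. Let $\Gamma$ be the group generated by the exchange of the $y$'s with the $z$'s and by the permutations $(12)(34)$, $(14)(23)$ of the subscripts. It has order $8$ and permutes the eight variables transitively.

We use two operations on data. Transposition of $P$ replaces $(a,b)$ by $(-b,-a)$, and it transposes and reverses both words. The substitution
$$P_{ij}(t)\mapsto t^{K+b_i-a_j}P_{ij}(t^{-1})$$
exchanges the two words and inverts the roots of $\det P$. Both operations preserve $Y^+$ and $Y^0$. By means of them, each translate $\gamma\Sigma_1$, $\gamma\in\Gamma$, becomes an ordered datum.

By 3.4, the family $(\gamma\Sigma_1)_{\gamma\in\Gamma}$ is good. The group $\Gamma$ acts on its variety by permuting the variables and the members. At a fixed point all variables are equal and all members coincide. So the fixed point set is $Y_K(\Sigma)$, marked by $(\det P)^8$. We conclude by 1.1(c).

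## 4. Proof of Theorem 0.2

**4.1.** We fix a sufficiently large $K\ge5$ and set
$$\Delta=(t-1)^{3K-3}(t+1)^3.$$
For $x=(x_1,x_2,x_3)$ let $L_x$ be the affine space of matrices
$$P\in\begin{pmatrix}
t^K+\mathcal P_{K-1}&t\mathcal P_K&\mathcal P_{K+1}\\
x_1t^{K-1}+\mathcal P_{K-2}&t^K+\mathcal P_{K-1}&\mathcal P_K\\
x_3+t\mathcal P_{K-3}&x_2t^K+t\mathcal P_{K-2}&t^K+\mathcal P_{K-1}
\end{pmatrix}.$$
Let $\mathcal L=\{(s,P);\ P\in L_{(s^2,s^2,s^3)}\}$; this is an affine space. Let $X\subset\mathcal L$ be defined by the condition that $\Delta$ divides $\det P$. A subscript $0$ denotes the fibre at $s=0$. On $X_0$ we have $\det P=\Delta$.

The diagonal torus acts on $X_0$ by conjugation. Its fixed points are the diagonal matrices with entries
$$p_i=(t-1)^{K-m_i}(t+1)^{m_i},\qquad m_i\ge0,\quad m_1+m_2+m_3=3.\tag{a}$$
Hence $\chi(X_0)=10$.

Let $\psi$ be the nearby cycles functor of $s$ and let $\mu$ be its monodromy.

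**Lemma 4.2.** *The generalized $1$-eigenspace of $\mu$ on $H^*(X_0,\psi\mathbf F_{2,X})$ has Euler characteristic $10$.*

Let $Y=Y_K(\Sigma)$ be as in 3.5. Its fibre $Y_0$ is the variety of a constant datum. By the Bruhat decomposition in $GL_2$, $Y-Y_0$ is the product of $\mathbf C^*$ with the variety of a constant datum. So $Y$, $Y_0$ and $Y-Y_0$ are good.

Let $\mathcal G$ be the sheaf $\mathbf F_2$ on $Y^+-Y^0$, extended by zero to $Y^+$. Let $i,j$ be the inclusions of the loci $s=0$, $s\ne0$. The sheaves $\mathcal G,i^*\mathcal G,j^*\mathcal G$ have no cohomology. Hence

(a) $i^*Rj_*j^*\mathcal G$ has no cohomology.

Property (a) involves only a neighbourhood of $Y_0$, which we now describe. In the factorization at $\infty$, the middle $B$ can be removed by 2.2(a). The last factor in each factorization is determined by the other coordinates. Near $s=0$, the remaining conditions are
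$$\begin{aligned}
&P(\infty)_{31}=P(0)_{12}=P(0)_{32}=0,\\
&P(\infty)_{21}=c_1s^2,\quad P(\infty)_{32}=c_2s^2,\quad P(0)_{31}=c_3s^3,
\end{aligned}$$
together with invertibility of $P(0),P(\infty)$. The $c_i$ are invertible, and they can be used as coordinates in place of three of the torus coordinates of the two first factors.

By rescaling the columns of $P$ we make its diagonal entries monic. Conjugation by the diagonal torus and rescaling of $s$ multiply $(c_1,c_2,c_3)$ by $(\alpha_1\lambda^2,\alpha_2\lambda^2,\alpha_1\alpha_2\lambda^3)$. This is a simply transitive action of $(\mathbf C^*)^3$. Thus, near $s=0$, the pair $(Y^+,Y^0)$ is the product of the corresponding pair for $\mathcal L$ with a nonempty variety.

It follows that (a) holds for $\mathcal L$, and that $\mathcal L_0^0\subset\mathcal L_0^+$ induces an isomorphism on homology. Both statements remain true on the open and closed subset $\Omega\subset\mathcal L^+$ where exactly three roots of $\det P$ have negative real part. Its intersection with $\mathcal L^0$ is a neighbourhood of $X_0$ in $X$.

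By (a) and the Wang sequence, $\mu-1$ is invertible on $H^*(\Omega_0,\psi\mathcal G)$. Since $s$ is a submersion on $\Omega$, the nearby cycles of the constant sheaf on $\Omega$ are constant, with trivial monodromy. So the eigenspace in the lemma is isomorphic to $H^*(\Omega_0)=H^*(X_0)$. The lemma is proved.

**Lemma 4.3.** *Let $r\ge1$. For all sufficiently large $N$, the Lefschetz number of $\mu^r$ on $H^*(X_0,\psi\mathbf Q_X)$ equals the Euler characteristic of the variety of $\mathbf C[\epsilon]/(\epsilon^N)$-points of $X$ with $s=\epsilon^r$.*

We follow the argument of Denef and Loeser [DL02]. Take a log resolution, in $\mathcal L$, of the function $s$ and of the ideal $\mathcal I$ defining $X$. Let $E_i$ be the components of the resulting divisor, and let $N_i,M_i$ be the multiplicities of $s,\mathcal I$ along $E_i$. Let $E_i^\circ$ be the part of $E_i$ lying on no other component.

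By the change of variables formula, the set of arcs in $\mathcal L$ with $s\equiv\epsilon^r\bmod\epsilon^{r+1}$ and $\operatorname{ord}\mathcal I=d$ has Euler characteristic
$$\sum N_i\chi(E_i^\circ).$$
The sum is over the $i$ with $N_i>0$, $N_i\mid r$ and $rM_i/N_i=d$. Indeed, arcs centred on two or more components contribute a factor $\chi(\mathbf C^*)=0$. In particular, we get $0$ for large $d$.

By A'Campo's computation [A75], the sum over all $d$ is the Lefschetz number of $\mu^r$ for the sheaf $\mathbf Q_{\mathcal L-X}$ extended by zero. For the whole of $\mathcal L$, both the Lefschetz number and the Euler characteristic of the set of arcs are $1$. Subtracting, we obtain the lemma with the condition $s\equiv\epsilon^r\bmod\epsilon^{r+1}$. The series $s$ satisfying this condition form an affine space, on which the substitutions in $\epsilon$ act transitively. So we may take $s=\epsilon^r$.

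**Proposition 4.4.** *For any $r\ge1$ and $N>3Kr$, the Euler characteristic in 4.3 is $11$.*

The proof is given in §5. It does not use $(*)$.

**4.5.** By 4.3 and 4.4, the alternating product of the characteristic polynomials of $\mu$ on $H^*(X_0,\psi\mathbf Q_X)$ is $(t-1)^{11}$. By the universal coefficient theorem, the analogous product for $\mathbf F_2$ is its reduction mod $2$. Hence the Euler characteristic in 4.2 is $11$. This contradiction shows that $(*)$ is false. In view of 1.3, Theorem 0.2 is proved.

## 5. An Euler characteristic

**5.1.** In this section $s=\epsilon^r$, $\mathcal O=\mathbf C[[\epsilon]]$ and $R=\mathbf C[t]/(\Delta)$. We regard $L_x(\mathcal O)$ as a subset of $M_3(R[[\epsilon]])$. Let $\phi$ be the characteristic function of the set where $\det P\equiv0\bmod\epsilon^N$.

Let $Z$ be a set of $\mathcal O$-points of an affine space of matrices, defined by constructible conditions on finitely many coefficients. We put
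$$[Z]=\int_Z\phi\,d\chi,$$
computed modulo any sufficiently high power of $\epsilon$. We must show that $[L_x(\mathcal O)]=11$ for $x=(s^2,s^2,s^3)$.

The function $\phi$ is invariant under left and right multiplication by invertible matrices. It is also invariant under the substitutions $\epsilon\mapsto f\epsilon$ with $f$ a unit of $R[[\epsilon]]$, and $t\mapsto t+\epsilon^j(t^2-1)f$ with $f\in R$, $j\ge1$. We call these maps, and their compositions, *symmetries*.

For integers $\lambda_1<\lambda_2<\lambda_3$ we have a $\mathbf C^*$-action
$$P_{ij}(\epsilon)\mapsto z^{\lambda_j-\lambda_i}P_{ij}(z\epsilon)\tag{a}$$
by symmetries. Its fixed points are the lower triangular matrices with $P_{ij}\in\epsilon^{\lambda_i-\lambda_j}R$. Attach the numbers $2r,2r,3r$ to the positions $(2,1),(3,2),(3,1)$. We can choose $\lambda$ so that $\lambda_i-\lambda_j$ takes these values at any two of the three positions.

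**5.2.** For $v=(v_1,v_2,v_3)\in\mathbf N^3$ let $M_v$ be the set of matrices with $P_{21},P_{32},P_{31}$ divisible by $\epsilon^{v_1},\epsilon^{v_2},\epsilon^{v_3}$. We identify $M_v/\epsilon M_v$ with $M_3(R)$ and denote by $\bar P$ the image of $P$. Accordingly, for $A\in M_3(R)$ we write $\epsilon^jA$ for the corresponding element of $\epsilon^jM_v/\epsilon^{j+1}M_v$.

We say that $A$ is *trivial at $\bar P$* if for each $j\ge1$ there is a symmetry which, for all lifts $P$ of $\bar P$, carries $P+\epsilon^{j+1}M_v$ onto $P+\epsilon^jA+\epsilon^{j+1}M_v$.

Let $E\subset M_3(R)$ be a subspace which is a direct sum over the nine positions, and put $E_v=E[[\epsilon]]\cap M_v$. We show:

(a) *Assume that $E+\mathcal T=M_3(R)$ for some subspace $\mathcal T$ consisting of elements trivial at $\bar P$. Then $[P+\epsilon^jE_v]=[P+\epsilon^jM_v]$ for all lifts $P$ and all $j\ge1$.*

For $j\ge N$ both sides are $\phi(P)$. We use descending induction on $j$. By the induction hypothesis, the two sides are the integrals over $E$ and over $M_3(R)$ of the function
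$$A\mapsto[P+\epsilon^jA+\epsilon^{j+1}M_v].$$
This function factors through $M_3(R)/\mathcal T$. Both spaces map onto that quotient with affine spaces as fibres. This proves (a).

In what follows, $E$ is the vector space underlying $L_x$, and
$$E'=E+\mathbf Ct^{K-1}E_{21}+\mathbf Ct^KE_{32}.$$

**Lemma 5.3.** *The $P\in L_x(\mathcal O)$ whose reduction mod $\epsilon$ is not upper triangular contribute $0$.*

Take $v=0$ and let $\bar P\in X_0$ be not upper triangular. The elements $A\bar P$, $\bar PA$ are trivial at $\bar P$. We show that together with $E'$ they span $M_3(R)$.

Adding to $E'$ the elements $\bar PA$ with $A$ constant and diagonal, we obtain all polynomial matrices $A'$ with the degree bounds of 3.5 such that $A'(0)\in\operatorname{Lie}B'$ and $A'(\infty)_{31}=0$. These are the global sections of a vector bundle $\mathcal F$ on $\mathbf P^1$. Let $\mathcal H$ be the bundle defined in the same way with $K$ replaced by $0$. Multiplication by $\bar P$ on either side is an isomorphism $\mathcal H\to\mathcal F$ away from $\pm1$.

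Suppose that a nonzero linear form on $M_3(R)$ kills our span. By Serre duality it is
$$A\mapsto\sum_{\pm1}\operatorname{Res}\operatorname{tr}(\eta A),$$
where $\eta\ne0$ is a rational $1$-form with values in $\mathcal F^\vee$, regular away from $\pm1$. Then $\bar P\eta$ and $\eta\bar P$ are regular at $\pm1$, so they are global $1$-forms with values in $\mathcal H^\vee$.

Now $\mathcal H$ is a sum of nine line bundles, all of degree $\ge-1$ except the one in position $(3,1)$. Hence $\bar P\eta$ and $\eta\bar P$ are nonzero multiples of $E_{13}$. So $E_{13}\bar P$ and $\bar PE_{13}$ are proportional. This forces $\bar P$ to be upper triangular, a contradiction.

Let $c_x=[\{P\in L_x(\mathcal O);\ P\equiv\bar P\bmod\epsilon\}]$. Apply 5.2(a) to $E'$ with $j=3r$. We see that the integral of $c_{(x_1,x_2,x_3)}$ over $x_1,x_2\in s^2+s^3\mathcal O$ is the same for $x_3=s^3$ as for $x_3=0$. In each case the integrand is constant. Indeed, $x$ can be moved to $(s^2,s^2,x_3)$ by a substitution $\epsilon\mapsto f\epsilon$ with $f\in1+\epsilon\mathcal O$, followed by conjugation by a diagonal matrix congruent to $1$.

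Thus we may replace $x$ by $(s^2,s^2,0)$. There is then an action 5.1(a) on $L_x(\mathcal O)$, and all its fixed points have diagonal reduction. The lemma follows.

**5.4.** Assume now that the reduction of $P\in L_x(\mathcal O)$ mod $\epsilon$ is an upper triangular point of $X_0$. Let $v_1,v_2,v_3$ be the $\epsilon$-adic valuations of $P_{21},P_{32},P_{31}$. Then $0<v_1,v_2\le2r$ and $0<v_3\le3r$. The diagonal entries $p_i$ of $\bar P\in M_v/\epsilon M_v$ are as in 4.1(a). We write
$$\bar P_{21}=q_1,\qquad\bar P_{32}=tq_2,\qquad\bar P_{31}=q_3.$$
The $q_i$ are nonzero polynomials and $\deg q_3\le K-2$. For $i=1,2$ we have $\deg q_i\le K-1$, with equality only if $v_i=2r$. We show:

(a) *The assumption of 5.2(a) holds for $E$ and $\bar P$.*

Let $\mathcal T$ be spanned by the trivial elements which come from the following symmetries, with $f\in R$:

(i) multiplication of a row or a column by $1+\epsilon^jf$;

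(ii) addition of $\epsilon^jf$ times row $2$ or row $3$ to row $1$, or of $\epsilon^jf$ times column $2$ to column $3$;

(iii) $\epsilon\mapsto(1+\epsilon^jf)\epsilon$;

(iv) $t\mapsto t+\epsilon^j(t^2-1)f$;

(v) when $v_1+v_2=v_3$, multiplication on either side by $u_{21}(\epsilon^{j+v_1}f)$, $u_{32}(\epsilon^{j+v_2}f)$ or $u_{31}(\epsilon^{j+v_3}f)$.

Consider a linear form which kills $E+\mathcal T$. We write it as $A\mapsto\sum_{i,j}\sum_{\pm1}\operatorname{Res}\eta_{ij}A_{ij}\,dt$, with rational functions $\eta_{ij}$. The sign $\equiv$ means equality modulo functions regular at $\pm1$. By division with remainder:

(b) if $q\in\mathcal P_d$ is nonzero, $\eta q\equiv0$ and $\eta$ kills $\mathcal P_{d-1}$, then $\eta\equiv0$.

From (ii) and (b) we get $\eta_{13}\equiv0$ and then $\eta_{12}\equiv\eta_{23}\equiv0$. From (i) for row $1$ and column $3$ we get $\eta_{11}\equiv\eta_{33}\equiv0$. Put $\eta_1=\eta_{21}$, $\eta_2=t\eta_{32}$, $\eta_3=\eta_{31}$. The other cases of (i) give
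$$\omega:=\eta_1q_1\equiv\eta_2q_2\equiv-\eta_3q_3\equiv-\eta_{22}p_2.$$
If $\omega\equiv0$, the linear form is zero by (b). By (iii) we have $(v_1+v_2-v_3)\omega\equiv0$. It remains to exclude the case where $v_1+v_2=v_3$ and $\omega\not\equiv0$.

In that case (v) gives
$$\eta_1p_1\equiv\eta_2p_3\equiv\eta_3p_1\equiv0,\qquad\eta_1p_2+t\eta_3q_2\equiv\eta_2p_2+t\eta_3q_1\equiv0.$$
Since the form kills $E$, we may take
$$\eta_1=c_1/p_1,\qquad\eta_2=c_2/p_3,\qquad t\eta_3=\ell/p_1,$$
with $c_1,c_2\in\mathbf C^*$ and $\ell\in\mathcal P_1$.

A rational function without poles on $\mathbf P^1$ is constant. Hence $c_1q_1/p_1=c_2q_2/p_3$. In particular $\deg q_1=\deg q_2$. This degree is $\le K-2$, since $v_1+v_2\le3r$. In the same way the other congruences give
$$\ell q_2=c_1(p_1-p_2)=c_1(p_3-p_2),\qquad\ell q_3=-c_1tq_1.$$
Thus $\ell\ne0$ and $p_1=p_3\ne p_2$. So $(m_1,m_2,m_3)=(0,3,0)$ and
$$p_1-p_2=-2(t-1)^{K-3}(3t^2+1).$$
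We see that $\deg\ell=1$ and that $\ell^2$ divides $t(p_1-p_2)$. Hence $\ell$ is a multiple of $t-1$, and $\omega$ has a pole of order $4$ at $1$.

Finally, (iv) gives $(t^2-1)\omega J'/J\equiv0$, where
$$J=\frac{tq_1q_2}{q_3p_2}=1-\frac{p_1}{p_2}=1-\Bigl(\frac{t-1}{t+1}\Bigr)^3.$$
But $(t^2-1)\omega J'/J$ has order $1-4+2=-1$ at $t=1$. This contradiction proves (a).

**Lemma 5.5.** *The $P$ in 5.4 with a given $v\ne(2r,2r,3r)$ contribute $0$.*

For some $i$, the number $v_i$ is smaller than the valuation of $x_i$. Replacing $x_i$ by $0$ does not change the set of possible $\bar P$. By 5.4(a) and 5.2(a), it does not change the contribution.

After this replacement there is an action 5.1(a) which preserves the other two components of $x$. Its fixed points are lower triangular. On the fixed points with valuations $v$, rescaling the entry in which $x_i$ appeared is a free action of $\mathbf C^*$ preserving $\phi$. The lemma follows.

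**5.6.** Let $v=(2r,2r,3r)$. Now $q_1,q_2$ are arbitrary monic polynomials of degree $K-1$, and $q_3$ is arbitrary in $1+t\mathcal P_{K-3}$. By 5.2–5.5, $[L_x(\mathcal O)]$ is the integral of $[P+\epsilon M_v]$ over the possible $\bar P$.

The integrand is invariant under the operations 5.4(ii) with $j=0$. These add to $\bar P_{13}$ any multiple of $p_3$. Up to a change in $\bar P_{13}$, they also add to $\bar P_{12},\bar P_{23}$ any multiples of $p_2$. So we may let the three entries above the diagonal run through all of $R$.

The integral over these three entries is a product $\Theta_+\Theta_-$, corresponding to the two local factors of $R$. Diagonal matrices and the substitutions $\epsilon\mapsto f\epsilon$ allow us to multiply the other six entries of $\bar P$ by arbitrary units, since $v_1+v_2\ne v_3$. Hence $\Theta_\pm$ depends only on the orders $n_i$ of $p_i$ and $\nu_i$ of $q_i$ at $\pm1$. We denote it by $\Theta(n;\nu)$.

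Explicitly, $\Theta(n;\nu)$ is computed with $R$ replaced by $\mathbf C[\tau]/(\tau^{n_1+n_2+n_3})$. It is the integral of $\phi$ over the $P\in M_v$ such that
$$\bar P_{ii}=\tau^{n_i},\qquad\bar P_{21}=\tau^{\nu_1},\qquad\bar P_{32}=\tau^{\nu_2},\qquad\bar P_{31}=\tau^{\nu_3}.$$

**Lemma 5.7.** *Let $1\le k\le K$.*

(i) *If $\nu_1\ge\min(n_1,n_2)$ or $\nu_2\ge\min(n_2,n_3)$ or $\nu_3\ge\min(n_1,n_3)$, then $\Theta(n;\nu)=1$.*

(ii) *If $k\ge2$, then $\Theta(k,k,k;k-1,k-1,k-2)=1$.*

(iii) *We have $\Theta(k,k,k;k-1,k-1,k-1)=2$.*

We prove (i). One of the entries $\bar P_{ij}$, $i>j$, is a multiple of $\bar P_{ii}$ or of $\bar P_{jj}$. A row or column operation replaces it by $0$ and does not change the other five prescribed entries. We can then use an action 5.1(a). Its fixed points form an affine space on which $\phi=1$.

We prove (ii). We use the action $P_{ij}(\tau)\mapsto z^{i-j-k}P_{ij}(z\tau)$. Its fixed points satisfy $P_{ij}\in\tau^{k+j-i}\mathcal O$. They again form an affine space on which $\phi=1$.

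We prove (iii). We use the action $P_{ij}(\tau,\epsilon)\mapsto z^{-r(k+i-j)}P_{ij}(z^r\tau,z\epsilon)$. At a fixed point, $P_{ij}$ is homogeneous of degree $k+i-j$ in $\tau,s$. Setting $s=1$, we identify the fixed points with the matrices
$$P=\tau^k+A_1\tau^{k-1}+\dots+A_k,\qquad A_1=\begin{pmatrix}\alpha_1&w_1&0\\1&\alpha_2&w_2\\1&1&\alpha_3\end{pmatrix}.$$
Since $N>3kr$, the condition $\phi=1$ becomes $\det P=\tau^{3k}$.

Fix $A_1$. If $A_1$ is nilpotent, choose a grading of $\mathbf C^3$ for which $A_1$ has degree $1$. This gives a $\mathbf C^*$-action on the tuples $(A_2,\dots,A_k)$, preserving our condition, whose fixed points are the tuples with $A_j$ of degree $j$. All of these satisfy $\det P=\tau^{3k}$, so $A_1$ contributes $1$.

If $A_1$ is not nilpotent, we use conjugation by the torus of scalars on its generalized eigenspaces. At a fixed point with $\det P=\tau^{3k}$, the trace of $A_1$ on each generalized eigenspace would be $0$. So there is no such point, and $A_1$ contributes $0$.

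It remains to find the Euler characteristic of the set of nilpotent $A_1$. Put $\alpha=\alpha_2$ and $\beta=\alpha_1\alpha_3$. Then $A_1$ is nilpotent if and only if $\alpha_1,\alpha_3$ are the roots of $\xi^2+\alpha\xi+\beta$ and $w_1-\alpha_1,\ w_2-\alpha_3$ are the roots of
$$\xi^2-(\beta+\alpha-\alpha^2)\xi+\beta(1-\alpha).$$
So our set is the fibre product of two double covers of the $(\alpha,\beta)$-plane. Their branch curves are
$$C_1:\ \alpha^2=4\beta,\qquad C_2:\ \bigl(\beta-(1-\alpha)(2-\alpha)\bigr)^2=4(1-\alpha)^3.$$
Both have Euler characteristic $1$. They meet where $\alpha^3(9\alpha-8)=0$, that is, in two points. The required Euler characteristic is
$$\int(2-1_{C_1})(2-1_{C_2})\,d\chi=4-2-2+2=2.$$
This proves (iii).

**5.8.** By 5.7(i),(iii), we have $\Theta_-=2$ if $m_1=m_2=m_3=1$ and all $q_i(-1)$ are nonzero. In all other cases $\Theta_-=1$. Hence $[L_x(\mathcal O)]=I_1+I_2$, where $I_1$ is the integral of $\Theta_+$ over all $(m_i),(q_i)$ and $I_2$ is its integral over the set where $\Theta_-=2$.

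The polynomial $q_i$ runs through an affine space of dimension $\delta_i$, where $(\delta_1,\delta_2,\delta_3)=(K-1,K-1,K-2)$. Consider those $q_i$ which have order exactly $\delta_i-j$ at $t=1$. They form a set of Euler characteristic $1$ if $j=0$, and $0$ if $j>0$. If we also require $q_i(-1)\ne0$, the Euler characteristic is $1$ for $j=0$, is $-1$ for $j=1$, and is $0$ for $j>1$.

Using 5.7(i) we obtain
$$I_1=\sum_{m_1+m_2+m_3=3}\Theta(K-m_1,K-m_2,K-m_3;\,K-1,K-1,K-2)=10.$$
With $k=K-1$ we have
$$I_2=\sum_{j\in\{0,1\}^3}(-1)^{j_1+j_2+j_3}\,\Theta(k,k,k;\,k-j_1,k-j_2,k-1-j_3).$$
By 5.7, the value of $\Theta$ in this sum is $2$ for $j=(1,1,0)$ and is $1$ for the other seven $j$. Hence $I_2=1$ and $[L_x(\mathcal O)]=11$. Proposition 4.4 is proved.
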